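\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Bx}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\sm}[1]{\langle #1\rangle}
\newcommand{\la}{\lessapprox}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t^{(n)}_{\mathrm{mix}}}

\begin{document}
\title{Cutoff and optimal scaling for random walk Metropolis chains\\
with rough target densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
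\maketitle

\begin{abstract}\noindent
Vogrinc and Kendall perturbed the potential of a standard Normal density by a fractional
Brownian path with Hurst exponent $H$. They showed that the stationary random walk Metropolis
chain on the $n$-fold product has a non-trivial acceptance rate at proposal variance
$\ell^2n^{-1/H}$. We extend their theorem to chains started far from equilibrium, and we
determine the mixing time. For every $H\in(0,1)$ and almost every path, the chain started from
independent coordinates, for instance standard Normal ones, has total variation cutoff after
$n^{1/H}\log n/(2\lambda W(\ell))$ steps. Here $W$ is the limiting scaled expected squared jump
distance and $\lambda$ is the spectral gap of the one-dimensional Langevin diffusion. The anomalous
acceptance rate proposed by Vogrinc and Kendall asymptotically minimises the mixing time among all
sequences of proposal variances. Worst-case behaviour is quite different. At the optimal tuning
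the spectral gap of the chain is at most $\exp(-n^{1/2-o(1)})$, and the largest gap that any
tuning achieves is $n^{-2/H+o(1)}$.
\end{abstract}

\section{Introduction}

Optimal scaling theory derives tuning rules for Markov chain Monte Carlo from the study of
product targets of growing dimension $n$. For the random walk Metropolis algorithm (RWM) and a
smooth marginal density, Roberts, Gelman and Gilks \cite{RGG} obtained the proposal variance
$\ell^2/n$ and the acceptance rate $0.234$. Their smoothness assumptions were relaxed in
\cite{DLMR,ZBK}. Some smoothness is necessary: Neal, Roberts and Yuen \cite{NRY} found a different
rule for densities with jumps, and Vogrinc and Kendall \cite{VK} found a family of different rules
for continuous densities roughened by fractional Brownian motion (fBM).

The RWM theorem of \cite{VK} describes one step of a chain which is already in equilibrium. The
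tuning rule is inferred from the Expected Squared Jump Distance (ESJD), another one-step quantity,
and its superiority to larger scalings is proved only in probability over the fBM path. It is
not obvious that such a rule makes the chain converge quickly. The potential has local maxima on
every scale, and the simulations in \cite[Section 8.3]{VK} show the ESJD-optimal chain sticking
at them. Behaviour away from stationarity is left open in \cite[Section 8.2(e)]{VK}.

We prove that the rule is optimal for convergence from a cold start. We find the total variation
mixing time, including its leading constant, for all $H\in(0,1)$ and almost every path, and we
minimise it over all proposal variances. We also show that the local maxima do create very deep
traps, so that no such theorem holds for arbitrary initial states.

To our knowledge, not even the order of the mixing time was known for these targets. Later work
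in the spirit of \cite{VK} treats other proposals in stationarity \cite{VLZ,DSZ}. Scaling limits
for the transient phase \cite{CRR,JLM,KOS} require smooth potentials. Plech\'a\v{c} and Simpson
\cite{PS} study robustness to rapid oscillations, using bounds exponential in the total
oscillation of the perturbation. The non-asymptotic theory of Andrieu, Lee, Power and Wang
\cite{ALPW}, recently extended to less regular potentials in \cite{LT,Power}, rests on a lower
bound for the acceptance probability which is uniform in the state. For the present targets such
a bound forces the variance down to $n^{-2/H+o(1)}$ (Section \ref{sec:gap}).

The proof has three main parts. First, among polynomially many Gaussian proposals there is, with
high probability, no sequence of acceptances which leads into a trap. Second, away from the traps
the Dirichlet form of the chain controls that of the Langevin diffusion. Third, sums of Langevin
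eigenfunctions decay at the correct rates, with errors which shrink as the chain approaches
equilibrium; this permits an iteration down to the cutoff time. Several tools are borrowed:
forward and backward martingales \cite{LZ}, the entropy production argument of hydrodynamics
\cite{GPV}, two-scale logarithmic Sobolev inequalities \cite{GOVW}, the spectral profile
\cite{GMT}, Stein's equation \cite{Stein} and Wilson's method for lower bounds \cite{Wilson}. We
also split a Gaussian step into two halves, as is done in \cite{Baxendale} to prove positivity
and in \cite{LST} to define the proximal sampler.

Section \ref{sec:results} states the results. Section \ref{sec:general} fixes notation and
collects general estimates. Section \ref{sec:traps} shows that traps are avoided, and Section
\ref{sec:forms} compares Dirichlet forms. Sections \ref{sec:acc} and \ref{sec:mix} apply this to
acceptance rates and mixing times. Section \ref{sec:discussion} discusses what remains open.
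Facts about the marginal target are proved in the Appendix.

\section{Main results of the paper}\label{sec:results}

Fix $H\in(0,1)$. Let $B$ be a two-sided fBM, that is, a continuous centred Gaussian process with
$B_0=0$ and $\E(B_x-B_y)^2=|x-y|^{2H}$. Put
\[
\pi(x)\;\propto\;\exp\left(B_x-\tfrac12x^2\right),\qquad V=\log\pi,\qquad \Pi=\pi^{\otimes n}.
\]
We use the same symbol for a density and its measure, and we always condition on $B$. The letter
$\xi$ denotes a standard Normal variable or vector. From the state $X_k=x$, RWM proposes
$Y_k=y=x+\sigma\xi$ and accepts with probability $\alpha=1\wedge e^{\rho}$, where
\[
\rho=\rho(x,y)=\sum_{i=1}^n\rho_i,\qquad \rho_i=V(y_i)-V(x_i).
\]
Write $P$ for the transition kernel and $a(x)=\E\,\alpha(x,x+\sigma\xi)$ for the acceptance
probability at $x$. Any proposal variance can be written as $\sigma^2=\ell_n^2n^{-1/H}$. With
$\Phi$ the standard Normal distribution function, set
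\[
c_H=\E|\xi|^{2H},\qquad \vartheta^2=c_H\ell^{2H},\qquad W(\ell)=2\ell^2\,\Phi(-\vartheta/2).
\]
Theorem 1 of \cite{VK} says that if $X_0\sim\Pi$ and $\ell_n=\ell$ then, for almost every $B$,
$\alpha(X_0,Y_0)$ converges in law to $(1\wedge\exp)(\cN(-\vartheta^2/2,\vartheta^2))$. The
function $W$ is the limiting scaled ESJD. It has a unique maximiser $\ell_*$, at which
$z=\vartheta/2$ solves $2\Phi(-z)=Hz\Phi'(z)$; for $H=\frac12$ the acceptance rate $2\Phi(-z)$ is
about $7\%$ \cite[Sections 2 and 8.1]{VK}.

Call a probability density $\mu$ on $\R$ \emph{admissible} if it has bounded variation and finite
moments of all orders. Normal, uniform and Laplace densities are examples. From now on
$X_0\sim\mu^{\otimes n}$. This law is at relative entropy of order $n$ from $\Pi$. In Theorems
\ref{thm:acc} and \ref{thm:cutoff}, the exceptional null set of paths depends only on $H$.

\begin{thm}[Anomalous scaling from a cold start]\label{thm:acc}
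For almost every $B$ the following holds. Let $\mu$ be admissible, let $\ell_n\to\ell\in(0,\infty)$,
and let $M_n\geq n^{1+\eps}$ for some $\eps>0$. Then
\[
\frac1{M_n}\sum_{k<M_n}\delta_{\rho(X_k,Y_k)}\quad\longrightarrow\quad
\cN\left(-\tfrac12\vartheta^2,\vartheta^2\right)\qquad\text{weakly, in probability.}
\]
\end{thm}

Thus the anomalous acceptance rate appears long before equilibrium. Taking $M_n$ much larger than
the mixing time, and then taking expectations, recovers the theorem of \cite{VK}.

Although $V$ is nowhere differentiable, the Langevin generator $Lu=(\pi u')'/(2\pi)$ is well
defined. It is the self-adjoint operator on $L^2(\pi)$ associated with the form
$\frac12\int u'^2\pi$, on the locally absolutely continuous $u$ with $u,u'\in L^2(\pi)$. By Lemma
\ref{lem:marginal} below, the least positive eigenvalue $\lambda$ of $-L$ is simple and has a
strictly increasing normalised eigenfunction $\varphi$. For $\eps\in(0,1)$ define
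\[
\tmix(\eps,\sigma)=\min\left\{k:\ \|\mu^{\otimes n}P^k-\Pi\|_{\mathrm{TV}}\leq\eps\right\}.
\]

\begin{thm}[Cutoff and optimal scaling]\label{thm:cutoff}
For almost every $B$ the following hold, for every admissible $\mu$ and every $\eps\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\ell_n\to\ell\in(0,\infty)$ then
\[
\tmix(\eps,\sigma)\quad\leq\quad(1+o(1))\,\frac{n^{1/H}\log n}{2\lambda W(\ell)}\,.
\]
\item[(ii)] If also $\mu(\varphi)\neq0$ then equality holds in (i).
\item[(iii)] If $\mu(\varphi)\neq0$, and $\ell_n\to0$ or $\ell_n\to\infty$, then
$\tmix(\eps,\sigma)/(n^{1/H}\log n)\to\infty$.
\end{enumerate}
Consequently, if $\mu(\varphi)\neq0$ then
\[
\inf_{\sigma>0}\tmix(\eps,\sigma)\quad=\quad(1+o(1))\,\frac{n^{1/H}\log n}{2\lambda W(\ell_*)}\,,
\]
and a sequence of proposal variances attains this value if and only if $\ell_n\to\ell_*$.
\end{thm}

The last assertion follows from (i)--(iii) by passing to subsequences. The factor
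$\log n/(2\lambda)$ is the familiar cutoff time for $n$ independent copies of a process
\cite{BLY}. The condition $\mu(\varphi)\neq0$ says that the slowest mode is present at the start.
Since $\varphi$ is strictly increasing, it fails for at most one translate of any given $\mu$.
It is automatic for light-tailed starts chosen without reference to $B$.

\begin{prop}\label{prop:generic}
Let $\mu$ be a non-random density with $\int\mu(x)^2e^{\theta x^2}dx<\infty$ for some
$\theta>\frac12$. Then $\mu(\varphi)\neq0$ almost surely.
\end{prop}

In particular, all of Theorem \ref{thm:cutoff} holds with no further hypothesis for the standard
Normal start used in the simulations of \cite{VK}. The next theorem shows that it cannot be extended
to arbitrary starts, nor deduced from the $L^2(\Pi)$ spectral gap of $P$.

\begin{thm}[Worst-case behaviour]\label{thm:gap}
For almost every $B$ the following hold.
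\begin{enumerate}
\item[(i)] If $\ell_n\to\ell\in(0,\infty)$ then
$\gap(P)\leq\min_{x\in[0,1]^n}a(x)\leq\exp(-n^{1/2-o(1)})$.
\item[(ii)] $\sup_{\sigma>0}\gap(P)=n^{-2/H+o(1)}$.
\end{enumerate}
\end{thm}

\section{Generalities concerning the target and the chain}\label{sec:general}

\subsection{The marginal target}

The next two lemmas are proved in the Appendix. The three theorems use no property of $B$ other
than those in the first lemma.

\begin{lem}\label{lem:env}
Almost surely there is $C<\infty$ such that, for all $x\neq y$,
\begin{equation}\label{eq:E1}
|B_x-B_y|\leq C|x-y|^H\log^{1/2}\left(2+|x|+|y|+|x-y|^{-1}\right).
\end{equation}
Almost surely, for each $\eps\in(0,1)$, as $d\downarrow0$,
\begin{equation}\label{eq:E2}
\frac1{|I|}\int_I(B_{x+d}-B_x)^2dx=(1+o(1))\,d^{2H}
\end{equation}
uniformly over intervals $I\subset[-1/d,1/d]$ with $|I|\geq d^{1-\eps}$.
\end{lem}

Here and below $\|\cdot\|$ is the norm of $L^2(\pi)$ or $L^2(\Pi)$.

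\begin{lem}\label{lem:marginal}
Suppose that \eqref{eq:E1} holds.
\begin{enumerate}
\item[(a)] $V(x)=-(\frac12+o(1))x^2$ as $|x|\to\infty$, and $|V(y)-V(x)|\leq C$ when
$|y-x|\leq1/(1+|x|)$. If $x$ lies between $0$ and $y$ then
$C^{-1}e^{-3(y^2-x^2)/4}\leq\pi(y)/\pi(x)\leq Ce^{-(y^2-x^2)/4}$.
\item[(b)] The logarithmic Sobolev inequality $\Ent_\Pi(f^2)\leq C\|\nabla f\|^2$ holds, with $C$
independent of $n$.
\item[(c)] $\pi(x)u(x)^2\leq C\|u\|\left((1+|x|)\|u\|+\|u'\|\right)$ for all $u$ in the form domain.
\item[(d)] $-L$ has an orthonormal basis of eigenfunctions $\varphi_j$, with eigenvalues
$\lambda_j$. For $\Lambda\geq1$ there are at most $C\Lambda$ indices with $\lambda_j\leq\Lambda$,
and for these $|\varphi_j|+|\varphi_j'|\leq C\Lambda\pi^{-1/2}$.
\item[(e)] The eigenvalue $\lambda$ is simple, one can take $\varphi'>0$, and
$|\varphi|+\varphi'\leq C(1+|x|)^C$.
\end{enumerate}
\end{lem}

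\subsection{Conventions}

Fix a path as in Lemma \ref{lem:env} and an admissible $\mu$. Positive constants $c,C$ never depend
on $n$, and $n$ is assumed large. We write $A\la A'$, or $A=O^*(A')$, if $|A|\leq n^{o(1)}A'$, where
the $o(1)$ is non-random and uniform in the states, times and indices concerned. An event holds
\emph{whp} if its probability tends to one. A quantity is \emph{negligible} if it is $O(n^{-p})$ for
every $p$. The $\sigma$-field $\cF_k$ contains the history up to $X_k$, but not the proposal $Y_k$.
For $u:\R\to\R$ and $x\in\R^n$ write
\[
\sm u(x)=\sum_{i=1}^nu(x_i).
\]
The time horizon, the clock and two small exponents are
\[
N=\lfloor n^{1/H}\log^2n\rfloor,\qquad \tau_k=\sigma^2\sum_{l<k}a(X_l),\qquad
\gamma=\frac{1-H}8,\qquad\kappa=\frac{H\gamma}8 .
\]
The \emph{critical regime} is $\ell_n\to\ell\in(0,\infty)$. The larger \emph{moderate regime} is
$(\log n)^{-3}\leq\ell_n\leq(\log n)^{2/H}$. In the moderate regime $\sigma^H\sqrt n$ and
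$\sigma^2N$ lie between two fixed powers of $\log n$, and
\begin{equation}\label{eq:small}
\sigma\sqrt n\leq n^{-\kappa}.
\end{equation}

Choose integers $R=n^{o(1)}$, growing faster than every power of $\log n$, such that
$n\mu(|x|>\sqrt R)\to0$. This is possible because $\mu$ has all moments. Let $\Bx=[-R,R]^n$, and let
$b(x)=B_{(x\wedge2R)\vee(-2R)}$. Write $Q_t\psi(x)=\E\psi(x+\sqrt t\,\xi)$ and $Q=Q_{\sigma^2}$. By
\eqref{eq:E1}, both $\psi=b$ and $\psi=\pi$ have the global modulus of continuity
$Cd^H\log^{1/2}(n+1/d)$. Differentiating the Gaussian kernel gives, for these two functions,
\begin{equation}\label{eq:heat}
\|(Q_t\psi)^{(p)}\|_\infty\leq Ct^{(H-p)/2}\log^{1/2}(n+1/t),\qquad t>0,\quad p=1,2,3.
\end{equation}

Call a move \emph{short} if $\|y-x\|_\infty\leq\sigma\log n$. Let $P^\circ$ be the modification of $P$
which rejects all other moves. It is also $\Pi$-reversible, and the two chains agree up to time $N$
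outside an event of negligible probability. We may therefore use either chain to prove that something
holds whp. In the moderate regime, on a short move with $\|x\|_\infty\leq R+1$, the oscillation of $V$
between $x_i$ and $y_i$ is at most
\[
\eps_n:=\sigma^H\log^2n\la n^{-1/2}.
\]

We use the Hoeffding, Bernstein, Azuma and Gaussian concentration inequalities freely. We also use the
Berry--Esseen bounds: a sum of independent centred variables $\zeta_i$ with total variance $s^2$ is
within $Cs^{-3}\sum\E|\zeta_i|^3$ of $\cN(0,s^2)$ in Kolmogorov distance, and within
$Cs^{-2}\sum\E|\zeta_i|^3$ in $1$-Wasserstein distance.

\subsection{Transferring estimates from equilibrium}

Say that the chain is \emph{$h$-warm at time $k_0$} if the $\Pi$-density $f$ of $X_{k_0}$ satisfies
$\int(f-e^h)_+d\Pi\to0$. Both $h$ and $k_0$ are non-random and may depend on $n$. The chain is then
$h$-warm at all later times. Moreover, any event for the path after time $k_0$ which has stationary
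probability $o(e^{-h})$ has probability $o(1)$. Since $\log(\mu/\pi)\leq C(1+x^2)$, the law of large
numbers shows that the chain is $Cn$-warm at time $0$.

For a function $F$ of two states put $PF(x)=\int P(x,dy)F(x,y)$. The following lemma holds for every
$\sigma$, and also with $P^\circ$ in place of $P$.

\begin{lem}\label{lem:transfer}
Let the chain be $h$-warm at time $k_0$, with $h\geq\log^2n$. Let $M,\Gamma,S>0$ be non-random.
\begin{enumerate}
\item[(a)] Take at most $n$ functions $F$ with $F(x,y)=-F(y,x)$ and $|F|\leq M$. Then whp, for each $F$
and each $k\in[k_0,N]$ such that $P(F^2)(X_l)\leq\Gamma^2$ for all $l\in[k_0,k]$,
\[
\Big|\sum_{k_0\leq l<k}PF(X_l)\Big|\leq C\big(\Gamma\sqrt{Nh}+Mh\big).
\]
\item[(b)] Take at most $n$ functions $u$ with $\pi(u)=0$. Then whp, for each $u$ and each
$k\in[k_0,N]$ such that $\sm{u^2}(X_k)+n\|u\|^2\leq S$, we have $\sm u(X_k)^2\leq4hS$.
\end{enumerate}
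\end{lem}

\begin{proof}
Since $nNe^{-2h}=o(e^{-h})$, it suffices to bound the stationary probability of failure by $4e^{-2h}$
for one function and one $k$.

(a) The sums over $k_0\leq l<k$ of
\[
F(X_l,X_{l+1})-PF(X_l)\qquad\text{and}\qquad F(X_{l+1},X_l)-PF(X_{l+1})
\]
are terminal values of martingales, for the chain and for its time reversal. Their increments are
bounded by $2M$. Under the stated condition, both predictable quadratic variations are at most
$N\Gamma^2$. By Freedman's inequality \cite{Freedman}, the probability that such a martingale exceeds $t$
in modulus while its variation is at most $N\Gamma^2$ is at most $2\exp(-t^2/(2N\Gamma^2+4Mt))$. Take
$t=C(\Gamma\sqrt{Nh}+Mh)$. By antisymmetry the two sums add up to $-2\sum_lPF(X_l)+O(M)$.

(b) This is a self-normalised bound as in \cite{BT}. The inequality $e^{t-t^2/2}\leq1+t+t^2/2$ gives
\[
\int\exp\left(\theta\sm u-\tfrac12\theta^2(\sm{u^2}+n\|u\|^2)\right)d\Pi\leq1 .
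\]
Apply Markov's inequality with $\theta=\pm2\sqrt{h/S}$.
\end{proof}

\subsection{The drift of one coordinate}

Assume the moderate regime. The drift of a coordinate is of order $\sigma^{1+H}$, much larger than the
Langevin drift $\sigma^2$. We write the excess in the form $P^\circ F$ with $F$ antisymmetric, so that
Lemma \ref{lem:transfer} applies to it.

Let $u$ be such that $\pi u'$ is $C^1$. Say that $\omega$ \emph{controls} $u$ if, whenever $|x|\leq R$,
$\sigma\leq d\leq1/R$ and $|t-x|\leq d$,
\[
|u'(x)|+|Lu(x)|\leq\omega(x),\qquad |u'(t)-u'(x)|+|Lu(t)-Lu(x)|\la\omega(x)d^H .
\]
By Lemma \ref{lem:marginal} and the equation $(\pi\varphi_j')'=-2\lambda_j\pi\varphi_j$, the function
$C\Lambda^2\pi^{-1/2}$ controls all $\varphi_j$ with $\lambda_j\leq\Lambda$, and the constant $R^C$
controls $\varphi$. Define
\begin{equation}\label{eq:F}
F_i(x,y)=\int_{x_i}^{y_i}u'(t)\big(1-e^{\Theta_i(t)}\big)dt,\qquad
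\Theta_i(t)=V(t)-\frac{V(x_i)+V(y_i)}2+\frac{|\rho|-|\rho-\rho_i|}2 .
\end{equation}
Exchanging $x$ and $y$ preserves $\Theta_i$, so $F_i$ is antisymmetric. On short moves from $\Bx$ we have
$|\Theta_i|\leq2\eps_n$.

\begin{lem}\label{lem:step}
If $\omega$ controls $u$ and $x\in\Bx$, then
\begin{align*}
\int P^\circ(x,dy)\big(u(y_i)-u(x_i)\big)
&=\sigma^2a(x)Lu(x_i)+P^\circ F_i(x)+O^*\big(\sigma^2n^{-1/2}\omega(x_i)\big),\\
\int P^\circ(x,dy)\big(u(y_i)-u(x_i)\big)^2
&=\sigma^2a(x)u'(x_i)^2+O^*\big(\sigma^2n^{-1/2}\omega(x_i)^2\big).
\end{align*}
\end{lem}

\begin{proof}
Let $\alpha_i=1\wedge e^{\rho-\rho_i}$, which does not depend on $y_i$. On short moves
$|\alpha-\alpha_i|\leq\eps_n$. Since $1\wedge e^t=e^{(t-|t|)/2}$, we have
$\alpha e^{\Theta_i(t)}=\alpha_i\pi(t)/\pi(x_i)$. So, if $w'=\pi u'$,
\[
\alpha\,\big(u(y_i)-u(x_i)\big)=\alpha F_i+\alpha_i\,\frac{w(y_i)-w(x_i)}{\pi(x_i)} .
\]
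Integrate over short moves. They form a product set, so the integral of the last term factorises. The
factor involving $\alpha_i$ is $a(x)+O^*(n^{-1/2})$. In the other factor expand $w$ to second order. The
linear term vanishes by symmetry and $w''=2\pi Lu$, so this factor is
$\sigma^2Lu(x_i)+O^*(\sigma^{2+H}\omega(x_i))$. For the second formula, replace $\alpha$ by $\alpha_i$ and
$u(y_i)-u(x_i)$ by $u'(x_i)(y_i-x_i)$.
\end{proof}

\section{Avoidance of traps}\label{sec:traps}

Throughout this section we assume the moderate regime. We begin with the tails.

\begin{lem}\label{lem:box}
\begin{enumerate}
\item[(a)] Whp $X_k\in\Bx$ for all $k\leq N$.
\item[(b)] Fix $\eps\in(0,1)$ and let the chain be $n^{1-\eps}$-warm at time $k_0$. Then whp
$\sm{1/\pi}(X_k)\la n$ for all $k\leq N$ with $\tau_k-\tau_{k_0}\geq\eps\log n$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\delta\in(0,\frac14]$ and put
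\[
u(x)=1+\int_0^x\frac{te^{-\delta t^2/2}}{\pi(t)}dt,\qquad s=\log u,\qquad
g(x)=\frac{e^{-\delta x^2/2}}{\pi(x)u(x)} .
\]
By Lemma \ref{lem:marginal}(a), $c\leq g\leq C$, and hence $x^2/4-C\leq s\leq C(1+x^2)$. Also $s'=xg$ and,
for some $c_0>0$,
\[
Ls+\tfrac12s'^2=Lu/u=\tfrac12(1-\delta x^2)g\leq C-2c_0s .
\]
These formulae show that $CR^2$ controls $s$.

Use the kernel $P^\circ$, and suppose that the chain is $h$-warm at $k_0$, with $\log^2n\leq h\leq Cn$.
Define $F_i$ by \eqref{eq:F} for the function $s$. On short moves from $\Bx$ we have
$|F_i|\leq M:=CR\sigma\eps_n\log n$; redefine $F_i$ to be zero wherever this bound fails. By Lemma
\ref{lem:transfer}(a) with $\Gamma=M$, whp all the partial sums of $P^\circ F_i(X_l)$ from time $k_0$ are
bounded in modulus by
\[
E=R(\log n)^C\sqrt{h/n}.
\]

Write $s_k=s(X_{k,i})$, $a_k=a(X_k)$ and $d_k=P^\circ F_i(X_k)+\sigma^2n^{-1/3}$. If $X_k\in\Bx$ then
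$s_{k+1}-s_k=O^*(\sigma)$, and Lemma \ref{lem:step} gives
\[
\log\E\left[e^{s_{k+1}-s_k}\mid\cF_k\right]\leq\sigma^2a_k(C-2c_0s_k)+d_k .
\]
For $\theta\in(0,1]$ let $\theta_k=1\wedge\theta e^{c_0(\tau_k-\tau_{k_0})}$. Then $\theta_{k+1}$ is
$\cF_k$-measurable and $\theta_{k+1}(1-2c_0\sigma^2a_k)\leq\theta_k(1-\frac12c_0\sigma^2a_k)$. By Jensen's
inequality, $z_{k,i}=e^{\theta_ks_k}$ satisfies
\[
\E[z_{k+1,i}\mid\cF_k]\leq z_{k,i}\exp\left(\sigma^2a_k\big(C-\tfrac12c_0\log z_{k,i}\big)\right)
e^{\theta_{k+1}d_k}\leq(z_{k,i}+C\sigma^2)\,e^{\theta_{k+1}d_k}.
\]
The last step holds because the first exponent is negative unless $z_{k,i}\leq C$.

Let $A_{k,i}=\sum_{k_0\leq l<k}\theta_{l+1}d_l$, a predictable process. As $\theta_k$ is monotone,
summation by parts shows that whp $|A_{k,i}|\leq2E+1$ for all $i$ and $k\leq N$. Stop at the first $k$ for
which $X_k\notin\Bx$ or $\max_i|A_{k+1,i}|>2E+1$. The stopped version of
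\[
\sum_iz_{k,i}e^{-A_{k,i}}+C(N-k)n\sigma^2e^{2E+1}
\]
is a non-negative supermartingale. By the maximal inequality, whp, for all $k\leq N$ up to and including the
exit time from $\Bx$,
\begin{equation}\label{eq:lyap}
\sum_iz_{k,i}\leq(\log n)^Ce^{4E}\sum_iz_{k_0,i}.
\end{equation}

For (a) take $k_0=0$, $h=Cn$ and $\theta=1$. Whp $\|X_0\|_\infty\leq\sqrt R$, so \eqref{eq:lyap} gives
$s(X_{k,i})\leq R(\log n)^C=o(R^2)$. Hence there is no exit.

For (b) take $\theta=R^{-2}$. Now $E\to0$, and $\sum_iz_{k_0,i}\leq Cn$ whp by (a). At the times concerned
$\theta_k=1$, so $\sm u(X_k)\la n$. In particular $\exp(X_{k,i}^2/4)\la n$ for each $i$. Since
$1/\pi\leq Cue^{\delta x^2/2}$, we obtain $\sm{1/\pi}(X_k)\la n^{1+2\delta}$, and $\delta$ is arbitrary.
\end{proof}

We now turn to the local geometry of the potential. Write $\Delta_x=b(x+\sigma\xi)-b(x)$ and put
\begin{gather*}
m(x)=\E\Delta_x,\qquad v(x)=\E\Delta_x^2,\qquad v_0(x)=\Var\Delta_x,\\
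\beta_1(x)=\frac1\sigma\,\E\int_x^{x+\sigma\xi}(b(t)-b(x))\,dt,\qquad\beta_2(x)=\E[\xi\Delta_x].
\end{gather*}
Uniformly on $\R$, we have $m,\beta_1,\beta_2=O^*(n^{-1/2})$ and $v,v_0=O^*(n^{-1})$. A trap is a state at
which $\sm m$ is large and negative. The \emph{hat functions of mesh $\eta$} are
$\chi_r(x)=(1-|x-r|/\eta)_+$, for $r\in\eta\mathbb Z$. They form a partition of unity.

Let $\vartheta_n^2=c_Hn\sigma^{2H}$, and let $o_n\to0$ sufficiently slowly. The \emph{good set} $G$ consists
of the $x\in\Bx$ such that
\begin{enumerate}
\item[(G1)] $|\sm v(x)/\vartheta_n^2-1|+|\sm{v_0}(x)/\vartheta_n^2-2^{H-1}|\leq o_n$;
\item[(G2)] $|\sm{\chi_r\beta_p}(x)|\leq n^{1/2-3\gamma/4}$ for $p=1,2$ and all hat functions of mesh
$\eta=n^{-\gamma/2}$;
\item[(G3)] $|\sm m(x)|\leq(\log n)^{1-\gamma/2}$, this being required only in the critical regime.
\end{enumerate}
The set $G$ is invariant under permutations of the coordinates.

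The next proposition rests on an identity which holds for every $\sigma$ and ignores the acceptance rule. Put
\[
D_l(\psi)=\sm\psi(Y_l)-\sm{Q\psi}(X_l).
\]
Given $\cF_l$, this is a sum of $n$ independent centred variables. Suppose that the proposals accepted before
time $k$ were made at the times $l_0>l_1>\dots>l_{J-1}$. Then $X_k=Y_{l_0}$ and $X_{l_j}=Y_{l_{j+1}}$, so for
$1\leq I\leq J$
\begin{equation}\label{eq:tele}
\sm\psi(X_k)=\sm{Q^I\psi}(X_{l_{I-1}})+\sum_{j<I}D_{l_j}(Q^j\psi).
\end{equation}
For $I=J$ the first term is $\sm{Q^J\psi}(X_0)$, and in this form the identity also holds for $J=0$. We bound
$D_l(Q^j\psi)$ simultaneously for all $j,l\leq N$, so it does not matter which proposals are accepted.

\begin{prop}\label{prop:good}
Whp $X_k\in G$ for all $k\leq N$.
\end{prop}

\begin{proof}
Let $K=\lceil n^{1/4}\rceil$, and consider a family of at most $n$ bounded functions $\psi$. By Hoeffding's
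inequality, whp all the variables $D_l(Q^j\psi)$ and $\sm{Q^j\psi}(X_0)-n\mu(Q^j\psi)$ are at most
$\sqrt n\log n\,\|\psi\|_\infty$ in modulus. Bounded variation of $\mu$ gives
\begin{equation}\label{eq:BV}
|\mu(Q^j\psi)-\mu(Q^K\psi)|\leq C\sigma\sqrt K\,\|\psi\|_\infty\leq Cn^{-3/8}\|\psi\|_\infty\qquad(j\leq K).
\end{equation}
Use \eqref{eq:tele} with $I=J\wedge K$, and Lemma \ref{lem:box}(a). Whp, for every $k\leq N$ there is
$x'\in\Bx$ such that, for all $\psi$ in the family,
\begin{equation}\label{eq:equi}
\sm\psi(X_k)=\sm{Q^K\psi}(x')+O\big(n^{4/5}\|\psi\|_\infty\big).
\end{equation}

\emph{Condition (G1).} For $j\leq\log n$, the kernel of $Q^{K+j}$ is a mixture of uniform laws on centred
intervals. Apart from a weight $O(n^{-c})$, these intervals have length between $\sigma n^{1/16}$ and $1$. Write
$v_0(x)=\frac12\E(b(x+\sigma\xi)-b(x+\sigma\xi'))^2$, with $\xi'$ an independent copy of $\xi$. Apart from a
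probability $O(n^{-c})$, both $|\xi|$ and $|\xi-\xi'|$ lie in $[n^{-1},\log n]$. The exceptional cases contribute
$O^*(n^{-1-c})$, and \eqref{eq:E2} applies to the others. Therefore, uniformly on $[-R,R]$,
\begin{equation}\label{eq:Qv}
nQ^{K+j}v=(1+o(1))\vartheta_n^2,\qquad nQ^Kv_0=(2^{H-1}+o(1))\vartheta_n^2 .
\end{equation}
With \eqref{eq:equi} this proves (G1). It also shows that whp $\sm{Q^jv}(X_k)\leq2\vartheta_n^2$ for all
$j\leq\log n$ and $k\leq N$.

\emph{Condition (G2).} The map $b\mapsto\beta_p$ commutes with $Q$, so
$\|Q^K\beta_p\|_\infty\leq\sigma\|(Q^Kb)'\|_\infty$. By \eqref{eq:heat},
\[
\|Q^K(\chi_r\beta_p)\|_\infty\leq\|Q^K\beta_p\|_\infty+\|\beta_p\|_\infty\,\sigma\sqrt K/\eta
\la n^{-1/2-\gamma}.
\]
Since $\gamma<1/5$, (G2) follows from \eqref{eq:equi}.

\emph{Condition (G3).} Assume the critical regime and use \eqref{eq:tele} with $\psi=m$ and $I=J$. Note that
\[
(Q^jm)^2\leq Q^jv,\qquad Q^jm=\frac12\int_{j\sigma^2}^{(j+1)\sigma^2}(Q_tb)''\,dt .
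\]
Integrating by parts against $\mu$ and using \eqref{eq:heat}, we get $n\mu(Q^jm)\la n\sigma^{1+H}$, which is
$O(n^{-c})$. For $j\leq N$ the density $Q^j\mu$ has no more variation than $\mu$, and has mass $o(1/n)$ outside
$[-R,R]$. Applying \eqref{eq:BV} to this density, and then \eqref{eq:Qv}, gives $n\mu(Q^jv)\leq C$. So, by
Bernstein's inequality, whp $|\sm{Q^jm}(X_0)|\leq C\sqrt{\log n}$ for all $j\leq N$.

Let $j_0=\lceil(\log n)^{1/4}\rceil$. The conditional variance of $D_l(Q^jm)$ is at most $\sm{Q^{j+1}v}(X_l)$. So,
by Bernstein's inequality, whp $|D_l(Q^jm)|\leq C\sqrt{\log n}$ for all $j<j_0$ and $l\leq N$. For $j\geq j_0$,
regard $D_l(Q^jm)$ as a function of the Gaussian vector generating $Y_l$. By \eqref{eq:heat} its Lipschitz constant
is at most
\[
\sqrt n\,\sigma\|(Q^jm)'\|_\infty\leq Cj^{(H-3)/2}\sqrt{\log n}.
\]
So, by Gaussian concentration, whp $|D_l(Q^jm)|\leq Cj^{(H-3)/2}\log n$ for all $j_0\leq j\leq N$ and $l\leq N$.
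These bounds are summable because $H<1$. Altogether
\[
|\sm m(X_k)|\leq Cj_0\sqrt{\log n}+Cj_0^{(H-1)/2}\log n\leq C(\log n)^{1-\gamma}.\qedhere
\]
\end{proof}

\section{Comparison of Dirichlet forms}\label{sec:forms}

Throughout this section we assume the critical regime. Write $\cE(f,g)=\int g\,(f-Pf)\,d\Pi$ and
$\cE(f)=\cE(f,f)$. If $q$ is the proposal density then
\[
\cE(f)=\frac12\iint(f(x)-f(y))^2\,\big(\Pi(x)\wedge\Pi(y)\big)\,q(x,y)\,dx\,dy .
\]

\begin{lem}\label{lem:smooth}
Fix $\delta\in(0,\kappa]$. For each bounded $f$ vanishing outside $G$ there is a Lipschitz function $\tilde f$,
vanishing outside $[-R-1,R+1]^n$, such that
\[
\|f-\tilde f\|^2\leq Cn^\delta\cE(f)+Cn^{-\delta}\|f\|^2,\qquad
\|\nabla\tilde f\|^2\leq C\sigma^{-2}\cE(f)+Cn^{-\delta}\|f\|^2 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: half steps.} Let $q_z$ be the $\cN(z,\frac12\sigma^2I_n)$ density and let $\bar Q=Q_{\sigma^2/2}$.
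Take $X\sim\Pi$ and $Z=X+\sigma\xi/\sqrt2$. Then $Z$ has density $\bar\Pi=(\bar Q\pi)^{\otimes n}$. Given $Z=z$, the
law of $X$ is $\Pi_z=w_zq_z$, where $w_z(x)=\Pi(x)/\bar\Pi(z)$. Put
\[
\mathsf k(z)=q_z(w_z^2)=\prod_i\frac{\bar Q(\pi^2)}{(\bar Q\pi)^2}(z_i)\geq1,\qquad
\nu_z=\frac1{c_z}\,\frac{w_z}{1+w_z}\,q_z,\qquad g(z)=\nu_z(f),
\]
where $c_z=\Pi_z(1/(1+w_z))$ normalises $\nu_z$. Jensen's inequality gives $c_z\geq1/(1+\mathsf k(z))$. Hence
\begin{equation}\label{eq:nu}
\nu_z\leq2\mathsf k(z)\,(q_z\wedge\Pi_z),\qquad \Pi_z\leq(1+w_z)\,\nu_z .
\end{equation}
Since $q(x,y)=\int q_z(x)q_z(y)dz$ and $w\wedge w'\geq\frac w{1+w}\frac{w'}{1+w'}$,
\begin{equation}\label{eq:form}
\cE(f)\geq\E\left[c_Z^2\Var_{\nu_Z}f\right]\geq\tfrac14\E\left[\mathsf k(Z)^{-2}\Var_{\nu_Z}f\right].
\end{equation}
The gradient $\nabla g(z)$ is the covariance, under $\nu_z$, of $f$ with
\[
2\sigma^{-2}(x-z)-\frac{\nabla\log\bar\Pi(z)}{1+w_z(x)} .
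\]
Here $\nabla\log\bar\Pi(z)=2\sigma^{-2}\int(x-z)w_zq_z\,dx$, whose squared length is at most
$2\sigma^{-2}\mathsf k(z)$. By \eqref{eq:nu}, the component of the displayed vector in any fixed direction has
second moment at most $C\sigma^{-2}\mathsf k(z)$. So, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:grad}
|\nabla g(z)|^2\leq C\sigma^{-2}\mathsf k(z)\Var_{\nu_z}f .
\end{equation}

\emph{Step 2: an exceptional event.} For a large constant $C_0$, let
\[
\cZ=\{z:\|z\|_\infty\leq R+1,\ \mathsf k(z)\leq C_0\},\qquad
\mathcal B=\{Z\notin\cZ\}\cup\{w_Z(X)>n^\delta\}.
\]
We claim that $\Prb(\mathcal B\mid X=x)$ is negligible, uniformly in $x\in G$. We may discard the negligible event
$\|Z-x\|_\infty>\sigma\log n$. For $|z_i|\leq R+2$, Taylor expansion gives
\[
\log\frac{\bar Q(\pi^2)}{(\bar Q\pi)^2}(z_i)=\Var b(z_i+\sigma\xi/\sqrt2)+O^*(\sigma^{1+H}+\sigma^{3H}),
\]
and the error is $o(1/n)$. By the law of total variance, the main terms at $z_i=Z_i$ have total conditional mean at
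most $\sm{v_0}(x)\leq C$. Each of them is $O^*(1/n)$, so Hoeffding's inequality disposes of $\{Z\notin\cZ\}$. Next, by
Jensen's inequality,
\[
\log w_Z(x)\leq\sum_i\big(V(x_i)-\bar QV(Z_i)\big)
=\sum_i\big(b(x_i)-\bar Qb(Z_i)\big)+\tfrac12\big(|Z|^2-|x|^2\big)+o(1).
\]
The quadratic term is $O^*(\sigma\sqrt n)=o(1)$ outside a negligible event. The last sum has mean
$-\sm m(x)=o(\log n)$ by (G3), variance at most $\sm{v_0}(x)\leq C$, and summands $O^*(n^{-1/2})$. By Bernstein's
inequality it exceeds $\frac12\delta\log n$ with negligible probability. This proves the claim. Since $f$ vanishes
outside $G$, the ratio $\E[f(X)^2;\mathcal B]/\|f\|^2$ is negligible.

\emph{Step 3: construction.} On $[-R-2,R+2]$ we have $\bar Q(\pi^p)=(1+o(1))\pi^p$ for $p=1,2,4$, and
$|(\bar Q\pi^p)'|\leq C\sigma^{-1}(\bar Q\pi^{2p})^{1/2}$. So $|\nabla\log\mathsf k|\leq C\sqrt n/\sigma$ near $\cZ$.
Let $\zeta(z)=(1-n\sigma^{-1}\operatorname{dist}(z,\cZ))_+$. On the support of $\zeta$ we then have
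$\mathsf k\leq2C_0$, and so $g(z)^2\leq C\,\Pi_z(f^2)$ by \eqref{eq:nu}. By \eqref{eq:form} and \eqref{eq:grad},
\[
\E|\nabla(\zeta g)(Z)|^2\leq C\sigma^{-2}\cE(f)+Cn^2\sigma^{-2}\E[f(X)^2;Z\notin\cZ]
\leq C\sigma^{-2}\cE(f)+n^{-1}\|f\|^2 .
\]
By \eqref{eq:nu} and \eqref{eq:form}, $\E[(f(X)-g(Z))^2;\mathcal B^c]\leq Cn^\delta\cE(f)$. By Markov's inequality,
$\Prb(\mathcal B\mid Z=z)\leq C_0n^{-\delta}$ for $z\in\cZ$. Therefore
\[
\E[(\zeta g)(Z)^2;\mathcal B]\leq C\,\E[f(X)^2;Z\notin\cZ]+Cn^{-\delta}\|f\|^2 .
\]
Together these give $\E(f(X)-(\zeta g)(Z))^2\leq Cn^\delta\cE(f)+Cn^{-\delta}\|f\|^2$. By Jensen's inequality,
$f_1(x)=\E(\zeta g)(x+\sigma\xi/\sqrt2)$ satisfies both of the required bounds.

Finally multiply $f_1$ by $(1-\operatorname{dist}(x,\Bx))_+$ to obtain $\tilde f$. Since $f=0$ outside $\Bx$, we have
$|f-\tilde f|\leq|f-f_1|$ and $|\nabla\tilde f|\leq|\nabla f_1|+|f-f_1|$.
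\end{proof}

We use this lemma to show that warmness improves with time, and that it improves very quickly while the empirical
measure is close to $\pi$. To measure closeness, take the hat functions $\chi_r$ of mesh $1/R$. Let
$p_r=\pi(\chi_r)$, let $\cR$ be the set of the $2R^2+1$ nodes in $[-R,R]$, and put
\[
\Xi(x)=\sum_{r\in\cR}\frac{(\sm{\chi_r}(x)-np_r)^2+\sm{\chi_r}(x)}{np_r},\qquad
k(t)=\left\lceil\frac{t\,n^{1/H}\log n}{W(\ell)}\right\rceil .
\]

\begin{lem}\label{lem:decay}
There is $c_1>0$ with the following property. Let the chain be $h$-warm at a time $k_0\leq N/2$, with $h\leq Cn$, and
fix $t>0$.
\begin{enumerate}
\item[(a)] The chain is $(hn^{-c_1t}+\log n)$-warm at time $k_0+k(t)$.
\item[(b)] If $h\leq n^{c_1t}$ then the total variation distance to $\Pi$ at time $k_0+2k(t)$ tends to zero.
\item[(c)] Let $k_1=k_0+\lceil\sigma^{-2}\rceil$ and $h'\geq R^3$. If whp $\Xi(X_k)\leq h'$ for all $k\in[k_0,k_1]$,
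then the chain is $7h'$-warm at time $k_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D=G$ in (a) and (b), and let $D=G\cap\{\Xi\leq h'\}$ in (c). Let $f_{k_0}$ be the $\Pi$-density of $X_{k_0}$,
truncated at $e^h$ and multiplied by $\one_D$, and let $f_{k+1}=\one_DPf_k$. Each $f_k$ is permutation invariant and is
dominated by the density of $X_k$. By Proposition \ref{prop:good} and the hypotheses, $\int f_k\,d\Pi\to1$ uniformly
over the times concerned. The operator $P$ is positive semidefinite, because the kernels $q(x,y)$ and
$\Pi(x)\wedge\Pi(y)$ are, and hence so is their product. Therefore
\begin{equation}\label{eq:L2}
\|f_{k+1}\|^2\leq\|f_k\|^2-\cE(f_k).
\end{equation}
Write $f=f_k$ and $s=s_k=\log\|f_k\|^2\leq h$. We claim that, for some constant $s_*\geq1$,
\begin{equation}\label{eq:profile}
\cE(f)\geq c\sigma^2s\|f\|^2\ \text{ if }s\geq s_*;\qquad
\text{in case (c),}\quad\cE(f)\geq cR^2\sigma^2s\|f\|^2\ \text{ if }s\geq6h'.
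\end{equation}
Take $\tilde f$ from Lemma \ref{lem:smooth}, with $\delta=\kappa$. If $\|f-\tilde f\|>\|f\|/4$ then
$\cE(f)\geq cn^{-\kappa}\|f\|^2$. This suffices, because $R^2\sigma^2s\la n^{-2\kappa}$ by \eqref{eq:small}. Otherwise
let $A=\{f>e^s/4\}\subset D$. Then $\Pi(A)\leq4e^{-s}$ and $\|f\one_A\|^2\geq\frac34\|f\|^2$, so
$\|\tilde f\one_A\|\geq\|f\|/2$ and $\|\tilde f\|\leq2\|f\|$. For any probability measure $\nu$ with
$\nu(A)\leq e^{-\theta}$, the entropy inequality gives
\begin{equation}\label{eq:ent}
\theta\,\nu(\tilde f^2\one_A)\leq\Ent_\nu(\tilde f^2)+\nu(\tilde f^2).
\end{equation}
Take $\nu=\Pi$ and use Lemmas \ref{lem:marginal}(b) and \ref{lem:smooth}. This proves the first part of
\eqref{eq:profile}.

For the second part take $X\sim\Pi$, and give coordinate $i$ the label $r$ with probability $\chi_r(X_i)$,
independently over $i$. Let $N_r$ count the labels equal to $r$. Call the label vector \emph{typical} if it lies in
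$\cR^n$ and $T:=\sum_{r\in\cR}(N_r-np_r)^2/(np_r)\leq2h'$. Since $\E[T\mid X=x]\leq\Xi(x)$, the labels are typical with
conditional probability at least $\frac12$ when $x\in D$. For a typical vector,
\[
\sum_{r\in\cR}N_r\log\frac{N_r}{np_r}\leq T+\sum_{r\in\cR}(N_r-np_r)\leq2h'+n\pi(|x|>R)\leq2h'+1 .
\]
The multinomial coefficient $n!/\prod N_r!$ is at least $(n+1)^{-|\cR|}\prod(n/N_r)^{N_r}$. So the set of
permutations of a typical vector has probability at least $e^{-3h'}$. Let $\nu$ be the law of $X$ given a typical
vector. Since $A$ is permutation invariant, $\nu(A)\leq e^{3h'}\Pi(A)\leq e^{-s/3}$.

The law $\nu$ is a product of laws $\chi_r\pi/p_r$. By Lemma \ref{lem:marginal}(a), each of these is a bounded
perturbation of the law of a sum of two independent uniform variables on intervals of length $1/R$. So $\nu$ satisfies a
logarithmic Sobolev inequality with constant $C/R^2$. Averaging \eqref{eq:ent} over the typical vectors gives
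\[
\tfrac16s\|\tilde f\one_A\|^2\leq CR^{-2}\|\nabla\tilde f\|^2+\|\tilde f\|^2,
\]
which proves the second part of \eqref{eq:profile}.

By \eqref{eq:L2} and \eqref{eq:profile}, $s_k$ is non-increasing, and $s_{k+1}\leq(1-c\sigma^2)s_k$ while $s_k\geq s_*$.
So $s_{k_0+k(t)}\leq s_*\vee hn^{-c_1t}$. Since $\int f\one_{\{f>e^{s+\theta}\}}d\Pi\leq e^{-\theta}$, this proves (a). In
the same way $s_{k_1}\leq6h'\vee he^{-cR^2}=6h'$ in case (c), which proves (c).

In case (b), $\|f_k\|^2\leq C$ from time $k_0+k(t)$ onwards. By \eqref{eq:L2}, one of the next $k(t)$ times has
$\sigma^{-2}\cE(f_k)\leq C/\log n$. Lemma \ref{lem:smooth} and the Poincar\'e inequality for $\Pi$, which follows from Lemma
\ref{lem:marginal}(b), give $\Var_\Pi f_k\to0$ at this time. So $f_k\to1$ in $L^1(\Pi)$. The distance to $\Pi$ is
non-increasing in time, and (b) follows.
\end{proof}

\section{Application to acceptance rates}\label{sec:acc}

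\begin{prop}\label{prop:acc}
Theorem \ref{thm:acc} holds when $M_n\leq N$. In particular, in the critical regime and for each fixed $t>0$, whp
\begin{equation}\label{eq:clock}
\tau_{k(t)}=(t+o(1))\log n .
\end{equation}
\end{prop}

\begin{proof}
Decrease $\eps$ so that $M=\lceil n^{1+\eps}\rceil=o(M_n)$. Write $\cN=\cN(-\vartheta^2/2,\vartheta^2)$ and fix
$\psi\in C_c^\infty(\R)$. For $k_0\leq N-M$, let $\mathsf A$ be the average of $\psi(\rho(X_k,Y_k))$ over the block
$k_0\leq k<k_0+M$. We shall show that
\begin{equation}\label{eq:block}
\E[\mathsf A\mid\cF_{k_0}]\to\cN(\psi)\quad\text{in $L^1$, uniformly in $k_0$.}
\end{equation}
The first assertion then follows by splitting $[0,M_n)$ into blocks and using the weak law for bounded martingale
differences. The same law, applied to $\alpha(X_k,Y_k)-a(X_k)$, then gives \eqref{eq:clock}, because
$\cN(1\wedge\exp)=2\Phi(-\vartheta/2)$. To prove \eqref{eq:block}, it suffices to show that
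$\E[\mathsf A\mid\mathcal A]\to\cN(\psi)$ for every sequence of times $k_0$ and events $\mathcal A\in\cF_{k_0}$ with
$\Prb(\mathcal A)\geq c$.

\emph{Step 1: the time-averaged density varies slowly.} Let $f_{k_0}$ be the $\Pi$-density of $X_{k_0}$ given $\mathcal A$,
truncated at $e^{Cn}$ and multiplied by $\one_G$. Let $f_{k+1}=\one_GPf_k$, and let $\bar f$ be the average of $f_k$ over the
block. By warmness and Proposition \ref{prop:good}, $\bar f\,\Pi$ is within $o(1)$ in total variation of the time-averaged law
of $X_k$ given $\mathcal A$. Also $\bar f-P\bar f\leq f_{k_0}/M$. The function $f=(\bar f+1/n)^{1/2}-n^{-1/2}$ vanishes outside
$G$. Since $4(\sqrt s-\sqrt t)^2\leq(s-t)\log(s/t)$,
\[
4\cE(f)\leq\cE\big(\bar f,\log(1+n\bar f)\big)\leq\frac1M\int f_{k_0}\log(1+n\bar f)\,d\Pi\leq Cn^{-\eps}.
\]
Lemma \ref{lem:smooth}, with $\delta=\kappa\wedge\eps/2$, provides $\tilde f$ with
\begin{equation}\label{eq:ftilde}
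\int|\tilde f^2-\bar f|\,d\Pi\leq n^{-c},\qquad\sigma\|\nabla\tilde f\|\leq n^{-c}.
\end{equation}

\emph{Step 2: Stein's equation.} Let $g$ be the bounded solution of
$\vartheta^2g'(t)-(t+\vartheta^2/2)g(t)=\psi(t)-\cN(\psi)$. The functions $g$, $g'$, $g''$ and $tg(t)$ are bounded. Consider
\[
S(x,y)=\sum_i(e^{\rho_i}-1)\,g(\rho-\rho_i),\qquad y=x+\sigma\xi .
\]
Given $x$, the two factors in each summand are independent. The mean of the second is bounded and does not depend on $x_i$. The
mean of the first is $(\Psi'/\pi)(x_i)$, where
\[
\Psi(t)=\E\int_t^{t+\sigma\xi}(\pi(z)-\pi(t))\,dz=O^*\big(\sigma^{1+H}\pi(t)\big)\qquad(|t|\leq R+1).
\]
Integrate the $i$th summand by parts in $x_i$. By \eqref{eq:ftilde},
\[
\Big|\int\tilde f^2\,\E S\,d\Pi\Big|\la\sigma^{1+H}\sum_i\int|\tilde f\,\partial_i\tilde f|\,d\Pi
\leq\sigma^{1+H}\sqrt n\,\|\tilde f\|\,\|\nabla\tilde f\|\la n^{-c}.
\]
Moves which are not short contribute negligibly, since $\E e^{2\rho_i}\leq C$. On short moves, with
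$S_2=\sum_i\rho_i^2\la1$,
\[
S=(\rho+\tfrac12S_2)\,g(\rho)-S_2\,g'(\rho)+O^*(n^{-1/2}).
\]
This is $O^*(1)$, so by \eqref{eq:ftilde} we may replace $\tilde f^2$ by $\bar f$. For $x\in G$, condition (G1) shows that $S_2$
has mean $\vartheta^2+o(1)$, and its variance is $O^*(1/n)$. Hence $\int\bar f\,\E[\psi(\rho)-\cN(\psi)]\,d\Pi\to0$, as required.
\end{proof}

\section{Application to mixing times}\label{sec:mix}

\subsection{Slow variables}

Lemma \ref{lem:decay}(b) already gives mixing in $O(n^{1/H}\log n)$ steps. To find the constant we follow the sums
$\sm{\varphi_j}$. For an $h$-warm chain they can be of size $\sqrt{nh}$. The next lemma shows that the error in their evolution is
smaller than this by a power of $n$.

\begin{lem}\label{lem:slow}
Assume the moderate regime, and let the chain be $h$-warm at $k_0$, with $\log^2n\leq h\leq Cn$. Consider at most $n$
eigenfunctions $\varphi_j$, all controlled by $\omega$ and with $\lambda_j\sigma^2\leq1$. Suppose that whp
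$\sm{\omega^2}(X_k)\leq n\Omega^2$ for all $k\in[k_0,N]$, where $\Omega$ is non-random. Then whp, for all these $j$ and $k$,
\[
\sm{\varphi_j}(X_k)=\sm{\varphi_j}(X_{k_0})\prod_{k_0\leq l<k}\big(1-\lambda_j\sigma^2a(X_l)\big)
+O^*\Big(\Omega\sqrt n\,\big(1+n^{-\kappa}\sqrt h\big)\Big).
\]
\end{lem}

\begin{proof}
Use the kernel $P^\circ$. Let $u=\varphi_j$, let $F=\sum_iF_i$ with $F_i$ as in \eqref{eq:F}, and put $M=\sigma\sqrt n\,\Omega$. Consider
a state $x\in G$ with $\sm{\omega^2}(x)\leq n\Omega^2$, so that $\sm\omega(x)\leq n\Omega$. Whp the chain visits only such states. On
short moves from $x$ we have $F\la\sigma n^{-1/2}\sm\omega(x)\leq M$; redefine $F$ to be zero wherever this bound fails. We claim that
\begin{equation}\label{eq:Fsmall}
P^\circ(F^2)(x)\la n^{-2\kappa}M^2 .
\end{equation}

By (G1), the variance of $\rho$ given $x$ is $(2^{H-1}+o(1))\vartheta_n^2=n^{o(1)}$. The Berry--Esseen bound then gives
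$\Prb(|\rho|\leq\eps_n)\la n^{-1/2}$, so this event contributes $O^*(n^{-1/2}M^2)$. On short moves with $|\rho|>\eps_n$, we have
$\Theta_i(t)=V(t)-V(x_i)-\rho_i\one_{\{\rho<0\}}$. In \eqref{eq:F} replace $1-e^{\Theta_i}$ by $-\Theta_i$, then $u'(t)$ by $u'(x_i)$,
and then $V$ by $b$. This gives
\[
F=-A_1+A_2\one_{\{\rho<0\}}+O^*\big(M(n^{-1/2}+\sigma\sqrt n)\big),
\]
where
\[
A_1=\sum_iu'(x_i)\int_{x_i}^{y_i}(b(t)-b(x_i))\,dt,\qquad
A_2=\sum_iu'(x_i)(y_i-x_i)(b(y_i)-b(x_i)).
\]
Under the Gaussian proposal, $A_p$ has variance $O^*(M^2/n)$ and mean $\sigma\sm{u'\beta_p}(x)$.

To bound the mean, use the hat functions of mesh $\eta=n^{-\gamma/2}$. Multiplying (G2) by the trivial bound
$\sm{\chi_r\beta_p}\la n^{-1/2}\sm{\chi_r}$ gives $\sm{\chi_r\beta_p}^2\la n^{-3\gamma/4}\sm{\chi_r}$. Replace $u'$ by its interpolant
$\sum_ru'(r)\chi_r$, and apply the Cauchy--Schwarz inequality over the $O^*(1/\eta)$ relevant nodes:
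\[
\sm{u'\beta_p}\la\eta^Hn^{-1/2}\sm\omega+n^{-3\gamma/8}\eta^{-1/2}\Big(\sum_ru'(r)^2\sm{\chi_r}\Big)^{1/2}
\la\big(n^{-H\gamma/2}+n^{-\gamma/8}\big)\sqrt n\,\Omega .
\]
With \eqref{eq:small}, this proves \eqref{eq:Fsmall}.

Write $U_l=\sm u(X_l)$. Summing Lemma \ref{lem:step} over $i$ gives
\[
U_{l+1}=\big(1-\lambda_j\sigma^2a(X_l)\big)U_l+\zeta_{l+1}+P^\circ F(X_l)+O^*(\sigma^2\sqrt n\,\Omega),
\]
where the $\zeta_{l+1}$ are martingale differences. The increment $|U_{l+1}-U_l|$ is at most $\sigma|\sum_iu'(x_i)\xi_i|+O^*(M)$, so
$\zeta_{l+1}$ is conditionally sub-Gaussian at scale $O^*(M)$. Whp its partial sums are therefore $O^*(M\sqrt N)=O^*(\Omega\sqrt n)$, for
all $j$. The partial sums of the last term obey the same bound. By Lemma \ref{lem:transfer}(a), \eqref{eq:Fsmall} and \eqref{eq:small}, the
partial sums of $P^\circ F(X_l)$ are whp
\[
O^*\big(n^{-\kappa}M\sqrt{Nh}+Mh\big)=O^*\big(n^{-\kappa}\Omega\sqrt{nh}\big).
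\]
Solve the linear recursion and sum by parts. The weights are monotone and lie in $[0,1]$, so at most a factor $2$ is lost.
\end{proof}

\subsection{Cutoff}

\begin{prop}\label{prop:warm}
Assume the critical regime. For fixed $t\geq0$ and $\eps>0$, the chain is $n^{(1-2\lambda t)_++\eps}$-warm at time $k(t)$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,\kappa/4]$ and put
\[
\Lambda=n^\delta,\qquad \mathsf Y_k=\frac1n\max_{0<\lambda_j\leq\Lambda}\sm{\varphi_j}(X_k)^2 .
\]
By Lemma \ref{lem:decay}(a), the chain is $n^{1-c}$-warm at time $k(\delta)$. So, by \eqref{eq:clock} and Lemma \ref{lem:box}(b), whp
$\sm{1/\pi}(X_k)\la n$ for all $k\in[k(2\delta),N]$.

Suppose that the chain is $h$-warm at a time $k_0\geq k(2\delta)$, where $h\geq\log^2n$. We may assume $h\leq Cn$. We claim that whp, for all
$k\in[k_0,N]$,
\begin{align}
\mathsf Y_{k_0}&\la\Lambda^2h,\label{eq:R0}\\
\mathsf Y_k&\la e^{-2\lambda(\tau_k-\tau_{k_0})}\mathsf Y_{k_0}+\Lambda^4(1+n^{-2\kappa}h),\label{eq:R1}\\
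\Xi(X_k)&\la\Lambda\mathsf Y_k+\Lambda^{-1/2}h+1.\label{eq:R2}
\end{align}
Inequality \eqref{eq:R0} follows from Lemma \ref{lem:transfer}(b), because $\varphi_j^2\leq C\Lambda^2/\pi$. Inequality \eqref{eq:R1} follows from
Lemma \ref{lem:slow} with $\omega=C\Lambda^2\pi^{-1/2}$ and $\Omega\la\Lambda^2$.

For \eqref{eq:R2}, take the hat functions of mesh $1/R$. On the support of $\chi_r$, for $r\in\cR$, we have $1/p_r\leq CR/\pi$. Hence
$\sum_r\sm{\chi_r}/(np_r)\la1$. The rest of $\Xi$ is $\sum_r\sm{u_r}^2/n$, where $u_r=(\chi_r-p_r)/\sqrt{p_r}$, and this sum has $O^*(1)$ terms. We have
$\pi(u_r)=0$, $\|u_r\|\leq1$ and $\|u_r'\|\leq CR$. Split $u_r=u^-+u^+$ into its spectral parts with $\lambda_j\leq\Lambda$ and with $\lambda_j>\Lambda$. By
the Cauchy--Schwarz inequality and Lemma \ref{lem:marginal}(d), $\sm{u^-}^2/n\leq C\Lambda\mathsf Y_k$. Also $\|u^+\|\la\Lambda^{-1/2}$ and
$\|(u^+)'\|\la1$. So Lemma \ref{lem:marginal}(c) gives $(u^+)^2\la\Lambda^{-1/2}/\pi$ on $[-R,R]$, and Lemma \ref{lem:transfer}(b) gives
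$\sm{u^+}^2/n\la\Lambda^{-1/2}h$. This proves \eqref{eq:R2}.

Now let $t_i=2\delta+i\delta/(8\lambda)$ and $e_i=1-i\delta/4$. We show by induction that, as long as $e_i\geq2\delta$,
\begin{equation}\label{eq:ind}
\text{the chain is $n^{e_i+4\delta}$-warm at time $k(t_i)$,\quad and whp }\ \mathsf Y_{k(t_i)}\la n^{e_i+2\delta}.
\end{equation}
The number of steps does not depend on $n$. The case $i=0$ follows from \eqref{eq:R0} with $h=Cn$. Assume \eqref{eq:ind} for $i$, suppose that
$e_{i+1}\geq2\delta$, and consider the times $k$ from $k(t_{i+1})-\lceil\sigma^{-2}\rceil$ to $k(t_{i+1})$. The clock advances by at most $2$ over these times.
So \eqref{eq:clock} and \eqref{eq:R1} give, whp,
\[
\mathsf Y_k\la n^{e_{i+1}+2\delta}+n^{4\delta}+n^{e_i+8\delta-2\kappa}\la n^{e_{i+1}+2\delta}.
\]
Then \eqref{eq:R2} gives $\Xi(X_k)\la n^{e_{i+1}+3\delta}+n^{e_{i+1}+15\delta/4}$. Lemma \ref{lem:decay}(c), with $7h'=n^{e_{i+1}+4\delta}$, completes the
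induction.

Since $e_i=1-2\lambda(t_i-2\delta)$, the chain is $n^{(1-2\lambda t)_++C\delta}$-warm at time $k(t)$, where $C$ depends only on $\lambda$. Take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}(i) and (ii)]
For each $\delta\in(0,1)$ the chain is $n^\delta$-warm at time $k(1/(2\lambda))$. By Lemma \ref{lem:decay}(b), the distance to $\Pi$ tends to zero after
$2k(\delta/c_1)$ further steps. This proves (i).

For (ii), fix $0<t<1/(2\lambda)$, and divide $[0,t]$ by points $0=t_0<t_1<\dots<t_I=t$ with $\lambda(t_{i+1}-t_i)\leq\kappa/2$. We show by induction that whp
\[
|\sm\varphi(X_{k(t_i)})|=n^{1-\lambda t_i+o(1)}.
\]
For $i=0$ this is the law of large numbers, since $\mu(\varphi)\neq0$. For the inductive step, apply Lemma \ref{lem:slow} to $\varphi$ from time $k(t_i)$. We may
take $\omega=\Omega=R^C$ and, by Proposition \ref{prop:warm}, $h\leq n^{1-2\lambda t_i+\kappa/2}$. Since $\sigma^4N\to0$, the product in the lemma equals
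$(1+o(1))e^{-\lambda(\tau_k-\tau_{k_0})}$. By \eqref{eq:clock}, the main term at time $k(t_{i+1})$ has modulus $n^{1-\lambda t_{i+1}+o(1)}$. The error is
$O^*(n^{1/2}+n^{1-\lambda t_i-3\kappa/4})$, which is smaller by a power of $n$. This completes the induction.

Under $\Pi$ the variable $\sm\varphi$ has mean $0$ and variance $n$. As $1-\lambda t>\frac12$, the distance to $\Pi$ at time $k(t)$ tends to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acc}]
It remains to remove the restriction $M_n\leq N$ from Proposition \ref{prop:acc}. Choose $\eps$ there so small that $M\leq N/2$. The conditional expectation in
\eqref{eq:block} is a bounded function of $X_{k_0}$, the same function for every $k_0$. By Theorem \ref{thm:cutoff}(i), the laws of $X_{k_0}$ for
$k_0\geq\lfloor N/2\rfloor$ are all within $o(1)$ of each other. So \eqref{eq:block} holds uniformly over all $k_0\geq0$, and the proof is finished as before.
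\end{proof}

\subsection{Other proposal variances}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}(iii)]
Fix $A>0$ and let $k=\lfloor An^{1/H}\log n\rfloor$. We show that the distance to $\Pi$ at time $k$ tends to one. By passing to subsequences we may assume that one of
the following cases holds.

\emph{Case 1: $\ell_n<(\log n)^{-3}$.} Since $\mu\neq\pi$, there is $u\in C_c^\infty(\R)$ with $\mu(u)\neq\pi(u)$. Let $M=\sigma\sqrt n\log n$. Under the proposal,
$\sm u(y)-\sm u(x)$ has mean $O(n\sigma^2)=o(M)$. By Gaussian concentration it exceeds $M$ in modulus with negligible probability. Let $F(x,y)$ equal this difference when its
modulus is at most $M$, and zero otherwise. Whp $\sm u(X_k)-\sm u(X_0)$ is the sum of $\sum_{l<k}PF(X_l)$ and a martingale of variance at most $NM^2$. By Lemma
\ref{lem:transfer}(a), with $\Gamma=M$ and $h=Cn$, it is whp $O(M\sqrt{Nn}+Mn)=o(n)$. So $\sm u(X_k)/n\to\mu(u)$ in probability, whereas under $\Pi$ the limit is $\pi(u)$.

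\emph{Case 2: the moderate regime.} It suffices to prove that $\tau_k/\log n\to0$ in probability. Indeed Lemma \ref{lem:slow}, with $k_0=0$, $h=Cn$ and $\omega=R^C$, then gives
$|\sm\varphi(X_k)|\geq n^{1-o(1)}$ whp.

If $\ell_n\to0$ then $\tau_k\leq\sigma^2k=o(\log n)$. If $\ell_n\to\infty$ we use the fact that $\sm V$ cannot keep increasing. Let $g(t)=(1\wedge e^t)(t-1)$, a Lipschitz function.
We claim that, for large $s$ and every $\theta\in\R$,
\begin{equation}\label{eq:gauss}
\E\,g(s\xi-\theta s^2)\geq-Ce^{-s^2/32}.
\end{equation}
For $\theta\geq\frac14$ this follows from $g(t)\geq-Ce^{t/4}$. For $\theta\leq\frac14$ the left side is a positive multiple of $\int g(t)e^{-\theta(t-1)-t^2/(2s^2)}dt$. As $g(t)$ has the
sign of $t-1$, this integral is smallest at $\theta=\frac14$. There it is positive for large $s$, because $\int g(t)e^{-t/4}dt=12-\frac{28}9>0$.

For $x\in G$, the variance of $\rho$ is $s^2=(2^{H-1}+o(1))\vartheta_n^2\to\infty$. By \eqref{eq:gauss} and the Wasserstein form of the Berry--Esseen bound,
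\[
a(x)\leq\E[\alpha\rho]+Ce^{-c\ell_n^{2H}}+n^{-1/3}.
\]
Here $\E[\alpha\rho]$ is the expected increment of $\sm V$. Let $T$ be the exit time from $G$. The total expected increment up to time $k\wedge T$ is at most $n(\sup V-\mu(V))\leq Cn$. Hence
\[
\E\tau_{k\wedge T}\leq Cn\sigma^2+A\ell_n^2\big(Ce^{-c\ell_n^{2H}}+n^{-1/3}\big)\log n=o(\log n),
\]
and $T>k$ whp by Proposition \ref{prop:good}.

\emph{Case 3: $\ell_n>(\log n)^{2/H}$.} Define $\sigma_0\leq\sigma$ by $n\sigma_0^{2H}=\log^4n$, and put
\[
\psi=\pi-Q_{\sigma_0^2}\pi=-\frac12\int_0^{\sigma_0^2}(Q_t\pi)''dt .
\]
By the modulus of continuity of $\pi$, by \eqref{eq:heat}, and by integration by parts against $\mu$,
\[
\|\psi\|_\infty\leq C\sigma_0^H\sqrt{\log n},\qquad
\sigma\|(Q^j\psi)'\|_\infty\leq C\sigma_0^Hj^{(H-3)/2}\sqrt{\log n}\quad(j\geq1),\qquad
\sup_{j\geq0}n|\mu(Q^j\psi)|\to0 .
\]
Use Hoeffding's inequality for $\sm{Q^j\psi}(X_0)$ and $D_l(\psi)$, and Gaussian concentration for $D_l(Q^j\psi)$ with $j\geq1$. Whp, for all $j,l\leq N$,
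\[
|\sm{Q^j\psi}(X_0)|\leq C\log^3n,\qquad|D_l(Q^j\psi)|\leq C(1+j)^{(H-3)/2}\log^3n .
\]
So \eqref{eq:tele} gives $|\sm\psi(X_k)|\leq C\log^3n$ whp. Under $\Pi$, however, $\sm\psi$ has standard deviation $O(\log^{5/2}n)$. By \eqref{eq:E2} on $[0,1]$, its mean is
\[
n\pi(\psi)=\frac n2\,\E\int(\pi(x+\sigma_0\xi)-\pi(x))^2dx\geq cn\sigma_0^{2H}=c\log^4n .\qedhere
\]
\end{proof}

\subsection{The spectral gap}\label{sec:gap}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The function $a$ is continuous. Testing with indicators of small balls gives $\gap(P)\leq a(x)$ for every $x$. Also, for $t\in\R$,
\[
a(t,\dots,t)\leq\E e^\rho=\big(Q\pi(t)/\pi(t)\big)^n .
\]
Now write $m(t)=\E(B_{t+\sigma\xi}-B_t)$ and let $\sigma\to0$. By \eqref{eq:E1}, on $[0,1]$ we have $|m|\leq C\sigma^H\log^{1/2}(1/\sigma)$ and
$Q\pi/\pi=1+m+O(\sigma^{2H}\log(1/\sigma))$. Moreover $\int_0^1m=O(\sigma)$, and
\[
m(t)^2=\E(B_{t+\sigma\xi}-B_t)^2-\tfrac12\E(B_{t+\sigma\xi}-B_{t+\sigma\xi'})^2 .
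\]
So \eqref{eq:E2} gives $\int_0^1m^2=(1-2^{H-1}+o(1))c_H\sigma^{2H}$. It follows that $\min_{[0,1]}m\leq-c\sigma^H\log^{-1/2}(1/\sigma)$. Hence there is $\sigma_1>0$ such that
\[
\min_{[0,1]^n}a\leq\exp\big(-cn\sigma^H\log^{-1/2}(1/\sigma)\big)\qquad(\sigma\leq\sigma_1).
\]
This proves (i). For $\sigma\geq\sigma_1$, take $t$ to be a maximiser of $\pi$, which gives $\gap(P)\leq e^{-cn}$. So, for each $\eps>0$, the gap is negligible uniformly over
$\sigma\geq n^{-1/H+\eps}$. The test function $x_1$ gives $\gap(P)\leq C\sigma^2$ for every $\sigma$. This proves the upper bound in (ii).

For the lower bound take $\sigma^H=1/(n\sqrt{\log n})$. For any $x\in\R^n$,
\[
\rho=-\sigma\,x\cdot\xi-\tfrac12\sigma^2|\xi|^2+\sum_i(B_{x_i+\sigma\xi_i}-B_{x_i}).
\]
The first term is at least $\sigma|x|$ with probability at least $0.15$. By \eqref{eq:E1}, the rest has expected modulus at most $C+C\log^{1/2}(1+\sigma|x|)$. By Markov's inequality,
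$\rho\geq-C$ with probability at least $0.1$, so $\inf a\geq c$.

By Lemma \ref{lem:marginal}(a), $\pi(t)\geq c\min\{\pi((-\infty,t]),\pi([t,\infty))\}$, so $\pi$ has a positive Cheeger isoperimetric constant. By \cite{BH}, the Cheeger constant $\mathsf c$ of
$\Pi$ is at least an absolute constant times that of $\pi$. Finally, by \cite[Theorem 18 and Lemma 19]{ALPW}, if $\inf a\geq a_0>0$ then $\gap(P)\geq c(a_0)(1\wedge\mathsf c\sigma)^2$. So
$\gap(P)\geq c\sigma^2=n^{-2/H+o(1)}$.
\end{proof}

\section{Discussion}\label{sec:conclusion}\label{sec:discussion}

\subsection{Criteria for optimality}

For these targets the ESJD and the mixing time from a cold start select the same proposal variance, including the constant. The spectral gap selects the much smaller variance $n^{-2/H+o(1)}$, because it is
governed by traps. With high probability a chain started from independent admissible coordinates meets no such trap before it has mixed. Theorem \ref{thm:acc} shows that the acceptance rate can be measured
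early in the burn-in. For the same reason, a stable acceptance rate is no evidence of convergence.

\subsection{Further work and open questions}

\begin{enumerate}
\item[(a)] We locate the cutoff to within $o(n^{1/H}\log n)$ steps. One expects a window of order $n^{1/H}$ with a Gaussian profile. The factors $n^{o(1)}$ in our estimates would have to be removed to prove this.
\item[(b)] When $\mu(\varphi)=0$ we prove only the upper bound. The sharp constant for a typical deterministic starting point is also open, since Lemma \ref{lem:decay}(c) uses exchangeability.
\item[(c)] We have not treated the Metropolis adjusted Langevin algorithm of \cite[Theorem 2]{VK}. Its scaling has $n\sigma^2\to\infty$, so \eqref{eq:small} fails. Even for smooth targets its transient and
stationary scalings differ \cite{CRR}.
\end{enumerate}

\appendix
\section{Auxiliary results on the marginal target}

\begin{proof}[Proof of Lemma \ref{lem:env}]
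By Gaussian tail bounds and the Borel--Cantelli lemma, almost surely
\[
|B_{(k+1)2^{-j}}-B_{k2^{-j}}|\leq C2^{-jH}\log^{1/2}(2+|j|+|k|)\qquad\text{for all }j,k\in\mathbb Z .
\]
Decompose $[x,y]$ into dyadic intervals, at most two of each length, and sum. This gives \eqref{eq:E1}.

For \eqref{eq:E2}, let $Z$ be the norm of $x\mapsto d^{-H}(B_{x+d}-B_x)$ in $L^2(I,dx/|I|)$, so that $\E Z^2=1$. The covariance of this process at lag $t$ is at most $C(1+|t|/d)^{2H-2}$ in modulus. By Schur's
test its covariance operator has norm at most $Cd^c$, where $c=c(\eps,H)>0$. Gaussian concentration gives $\Prb(|Z-1|>\theta)\leq2\exp(-\theta^2d^{-c}/C)$ for fixed $\theta>0$ and small $d$. For
$d\in[2^{-j-1},2^{-j}]$, restrict $d$ and the endpoints of $I$ to $4^{-j}\mathbb Z$. There are at most $2^{Cj}$ choices, so the Borel--Cantelli lemma proves \eqref{eq:E2} on these grids. By \eqref{eq:E1},
rounding to the grid changes $Z$ by $o(1)$. It suffices to consider rational $\eps$.
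\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:marginal}]
We argue on the positive half-line; the negative half-line is treated in the same way.

(a) The first two statements are immediate from \eqref{eq:E1}. Let $0\leq x\leq y$ and $d=y-x$. If $d\leq1/(1+y)$, or if $y$ is bounded, then $|B_y-B_x|\leq C$. Otherwise
$|B_y-B_x|\leq Cd(1+y)^{1-H}\log^{1/2}(2+y)\leq dy/4$. So always $|B_y-B_x|\leq C+(y^2-x^2)/4$, which gives the ratio bounds.

(b) The criterion of Bobkov and G\"otze \cite{BG} says that a law with positive density $\pi$ and median $x_0$ satisfies a logarithmic Sobolev inequality if and only if
\[
\sup_{x>x_0}\ T(x)\log\frac1{T(x)}\int_{x_0}^x\frac{dt}{\pi(t)}<\infty,\qquad T(x)=\pi([x,\infty)),
\]
and the mirror-image condition holds. By (a), for $x\geq0$, $T(x)$ is comparable to $\pi(x)/(1+x)$ and $\int_0^x1/\pi\leq C/((1+x)\pi(x))$. Also $\log(1/T(x))\leq C(1+x)^2$. So the criterion holds, and the
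inequality tensorises.

(c) Apply $u(x)^2\leq|I|^{-1}\int_Iu^2+2\int_I|uu'|$ on an interval $I\ni x$ of length $1/(1+|x|)$, and use (a).

(d) Let $e_1,\dots,e_J$ be orthonormal in the spectral subspace of $-L$ for $[0,\Lambda]$. Applying (c) to $\sum_je_j(x)e_j$ gives $\pi(x)\sum_je_j(x)^2\leq C(1+|x|+\sqrt\Lambda)$. By (b) and the entropy
inequality, $\int x^2e_j^2\pi\leq C\Lambda$. So each $e_j^2\pi$ has mass at least $\frac12$ on $|x|\leq C\sqrt\Lambda$. Integrating over this interval gives $J\leq C\Lambda$; in particular the spectrum is
discrete. The weak form of the eigenvalue equation gives
\begin{equation}\label{eq:eig}
\pi(x)\varphi_j'(x)=2\lambda_j\int_x^\infty\varphi_j\pi=-2\lambda_j\int_{-\infty}^x\varphi_j\pi .
\end{equation}
Hence $|\varphi_j'|\leq2\Lambda T^{1/2}/\pi\leq C\Lambda\pi^{-1/2}$. Integrate this from $0$, using (a), and bound $\varphi_j(0)$ by (c).

(e) Let $\varphi$ be any eigenfunction for $\lambda$. The function $\int_0^x|\varphi'|$ has the same energy. Its increments dominate those of $\varphi$, so its variance is strictly larger unless $\varphi$ is
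monotone. The variational characterisation of $\lambda$ therefore forces $\varphi$ to be monotone, and then $\varphi'$ never vanishes, by \eqref{eq:eig}. Two strictly monotone functions cannot be uncorrelated, so
$\lambda$ is simple.

By (b) and Gross's theorem \cite{Gross}, $e^{tL}$ is a contraction from $L^2(\pi)$ to $L^p(\pi)$ when $p=1+e^{ct}$. Hence $\|\varphi\|_{L^p(\pi)}\leq p^C$ for $p\geq2$. H\"older's inequality in \eqref{eq:eig}, with
$p=2+x^2$, gives $|\varphi'(x)|\leq2\lambda p^CT(x)^{1-1/p}/\pi(x)\leq C(1+x)^C$. The bound on $\varphi$ follows by integration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Consider a path satisfying \eqref{eq:E1} for which $\mu(\varphi)=0$. The hypothesis gives $\mu/\pi\in L^2(\pi)$, and this function is orthogonal to $\varphi$. So there is a unique $\psi\perp\varphi$ with
$-(L+\lambda)\psi=\mu/\pi$, and $\psi\neq0$.

Let $g(0)=0$ and $g'\in C_c^\infty(\R)$, and let $\lambda^t,\varphi^t$ correspond to the path $B+tg$. The density changes by a factor $e^{O(t)}$, so $\lambda^t=\lambda+O(t)$ and the Rayleigh quotient of $\varphi^t$
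under $\pi$ tends to $\lambda$. As $\lambda$ is simple and isolated, $\varphi^t\to\varphi$ in the form norm as $t\to0$. Test the equation for $\psi$ against $\varphi^t$, and the equation for $\varphi^t$ against
$\psi e^{-tg}$. This gives
\[
\mu(\varphi^t)=\frac t2\int g'(\varphi^t)'\psi\,\pi+(\lambda^t-\lambda)\int\varphi^t\psi\,\pi
=\frac t2\int g'\varphi'\psi\,\pi+o(t).
\]
Since $\varphi'>0$, the last integral is non-zero for some $g$ in a fixed countable family.

For such a $g$, let $E_g$ be the set of paths satisfying \eqref{eq:E1} for which $\mu(\varphi)=0$ and this integral is non-zero. We have shown that $E_g$ meets each line $B+\R g$ in isolated points only. By Fubini's
theorem, $\Prb(B+tg\in E_g)=0$ for some $t$. The spectral representation of fBM shows that $g$ lies in its Cameron--Martin space, because $\int|\widehat{g'}(z)|^2|z|^{2H-1}dz<\infty$. So $B$ and $B+tg$ have equivalent
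laws, and $\Prb(B\in E_g)=0$. Take the union over the countable family.
\end{proof}

\end{document}
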